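# The covers of the hexagon

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hexagon $O_6$ generates the smallest variety of ortholattices that is not orthomodular. We prove that this variety has exactly ten covers, nine of them join-irreducible, and that every larger variety contains one of them. This is the analogue for ortholattices of the Jónsson–Rival theorem on the pentagon. It follows from a stronger result: an ortholattice belongs to the variety of $O_6$ iff none of eleven explicit finite ortholattices is a subalgebra of it. We give a similar characterization of the variety generated by $O_6$ and all orthomodular lattices, and we show that this variety has exactly eleven covers. The proofs use no computer search.

## 1 Introduction

A lattice is modular iff it does not contain the pentagon, so the pentagon generates the least non-modular lattice variety. The next level is much harder to describe. McKenzie [10] exhibited sixteen varieties covering that of the pentagon, and Jónsson and Rival [8] proved that there are no others.

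For ortholattices, the algebras of orthologic [4], the first step is similar: an ortholattice is orthomodular iff it does not contain the hexagon $O_6$. The variety of Boolean algebras has just two covers, generated by $O_6$ and by the six-element orthomodular lattice $MO_2$. Above $MO_2$, Bruns and Kalmbach [2] found the four covers generated by finite orthomodular lattices, and Roddy [12] described the bottom of the lattice of modular varieties (see [1] for a survey). On the non-orthomodular side, Harding [6] studied varieties defined by weakenings of the orthomodular law, and Pavičić and Megill [11] used the hexagon as a non-Boolean model of classical logic.

In this paper, we determine the covers of the variety generated by $O_6$. There are ten: its join with the variety of $MO_2$, and the varieties generated by nine ortholattices $A_1,\dots,A_9$ with between 8 and 18 elements (Corollary 7.3). We recall that Jipsen, in talks on joint work with Nation and Freese, presented nine covers and asked whether the list is complete. We have not had a written version with which to compare our list, and we claim no priority for the examples. Our contribution is the proof of completeness, which also excludes covers not generated by a finite algebra.

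We prove more in two respects. First, the obstructions always occur as *subalgebras*, so no quotients or ultrapowers are needed. Second, two further ortholattices suffice to characterize the join of the hexagon variety with the variety of all orthomodular lattices (Theorem 7.1). For every nontrivial orthomodular variety $\mathbb W$, this determines the covers of the variety generated by $\mathbb W$ and $O_6$ in terms of the orthomodular covers of $\mathbb W$ (Theorem 7.2).

After fixing notation in §2, we construct the obstructions in §3. In §4, we show that omitting five of them yields strong laws for orthogonal elements. In §5, we show that omitting four more makes all failures of orthomodularity into a congruence. In §6, we separate congruent elements by homomorphisms into powers of the hexagon. The main theorems follow in §7, and §8 states what remains open.

## 2 Background

### 2.1 Ortholattices

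An *ortholattice* is a bounded lattice with an order-reversing involution $'$ such that $x\wedge x'=0$. We write $x\perp y$ for $x\le y'$.

**Definition 2.1.** An element $a$ is *dense in* $b$, written $a\preceq b$, if $a\le b$ and $b\wedge a'=0$.

An ortholattice is *orthomodular* if $a\preceq b$ implies $a=b$. We use the following immediate facts without comment:

- $a\preceq b$ iff $b'\preceq a'$;
- if $a\preceq b$ and $a\le x\le y\le b$, then $x\preceq y$;
- if $0\preceq b$, then $b=0$;
- if $e\le b$, then $e\vee(b\wedge e')\preceq b$.

The hexagon $O_6$ consists of two chains $0<a<b<1$ and $0<b'<a'<1$. The ortholattice $MO_2$ consists of $0$, $1$, and four atoms. For the basic theory of commuting elements in orthomodular lattices, see [9].

**Definition 2.2** (cf. [3])**.** A *weak pseudocomplementation* on a bounded lattice is an operation $\neg$ such that $x\wedge\neg x=0$, and $x\le\neg y$ iff $y\le\neg x$. We call a bounded lattice with such an operation a *$\neg$-lattice*. Homomorphisms of $\neg$-lattices preserve $\wedge$, $\vee$, $\neg$, and both bounds.

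If $L$ is an ortholattice and $u\in L$, then $[0,u]$ is a $\neg$-lattice under $\neg x=u\wedge x'$. We denote it by $L|u$. An element $x\le u$ is *closed in* $u$ if $x=\neg y$ for some $y\le u$. Equivalently, $x=\neg\neg x=u\wedge(x\vee u')$.

### 2.2 Varieties

We write $[A]$ for the variety generated by $A$, $\mathbb{BA}$ for the Boolean algebras, and $\mathbb{OML}$ for the orthomodular lattices. Ortholattices are congruence distributive, so the following applies.

**Theorem 2.3** ([7])**.** *The lattice of varieties of ortholattices is distributive. A subdirectly irreducible member of $\mathbb U\vee\mathbb V$ belongs to $\mathbb U$ or to $\mathbb V$. If $A$ is finite, every subdirectly irreducible member of $[A]$ is a quotient of a subalgebra of $A$.*

In particular, the subdirectly irreducible members of $[O_6]$ are $\mathbf 2$ and $O_6$. Hence every member of $[O_6]$ embeds into a power of $O_6$, and $[O_6]\cap\mathbb{OML}=\mathbb{BA}$.

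## 3 Obstructions

### 3.1 From $\neg$-lattices to ortholattices

All but one of our obstructions are obtained by adjoining formal complements to a small $\neg$-lattice.

**Definition 3.1.** Given a $\neg$-lattice $P$, let $K(P)$ be the disjoint union of $P$ and a copy $P'=\{x'\mid x\in P\}$, with $x''=x$. Extend the order of $P$ by
$$x\le y'\iff x\le\neg y,\qquad x'\le y'\iff y\le x\qquad(x,y\in P).$$
No element of $P'$ is below an element of $P$.

This is an ortholattice, with $x\wedge y'=x\wedge\neg y$ and $x'\wedge y'=(x\vee y)'$.

**Lemma 3.2.** *Let $P$ and $R$ be $\neg$-lattices.*

1. *If $P$ is a subalgebra of $L|u$ with $u\ne1$, then $P\cup P'$ is a subalgebra of $L$ isomorphic to $K(P)$.*
2. *If $P$ is an ortholattice, then $K(P)\cong P\times\mathbf 2$.*
3. *$K(P\times R)$ embeds into $K(P)\times K(R)$. Each congruence $\mu$ of $P$ extends to a congruence of $K(P)$ with quotient $K(P/\mu)$.*
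4. *If $\neg$ is not an involution, every nonzero congruence of $K(P)$ restricts to a nonzero congruence of $P$.*

*Proof.* Parts 1–3 follow from the formulas for meets. For part 4, let $u$ be the top of $P$. A congruence that is zero on $P$ is zero on $P'$. If it is nonzero, it therefore identifies some $x\in P$ with some $y'\in P'$. Meeting with $u'$ gives $0\equiv u'$. Then $\neg z=u\wedge z'\equiv z'$ for all $z\in P$, so $\neg\neg z\equiv z$ and hence $\neg\neg z=z$. ∎

For a bounded lattice $D$, let $D_\bot$ be $D$ with a new bottom element $0$, where $\neg0$ is the top and $\neg x=0$ for $x\in D$. Put $H(D)=K(D_\bot)$, so that $H(\mathbf 2)=O_6$. If $D$ is distributive, it embeds into a power of $\mathbf 2$, so $H(D)$ embeds into a power of $O_6$.

### 3.2 Eleven ortholattices

The table defines ten $\neg$-lattices, each with bottom $0$ and top $u$. The second column lists the other elements and generates their order. In each case $\neg0=u$, and all unlisted values of $\neg$ are $0$. The last two columns are explained in Lemma 3.3.

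| | Order | Negation | Critical pair | $P_i/\mu$ |
|---|---|---|---|---|
| $P_1$ | $a;\ b$ | | $(0,a)$ | trivial |
| $P_2$ | $a;\ b;\ c$ | $\neg a=b,\ \neg b=a$ | $(0,a)$ | trivial |
| $P_3$ | $a<b;\ d$ | $\neg a=d,\ \neg d=a$ | $(a,b)$ | $\mathbf 2$ |
| $P_4$ | $a<b;\ d$ | $\neg a=\neg b=d,\ \neg d=b$ | $(a,b)$ | $\mathbf 2^2$ |
| $P_5$ | $e<a,b,c$ | | $(e,a)$ | $\mathbf 2$ |
| $P_6$ | $e<a<b;\ e<d$ | | $(a,b)$ | $(\mathbf 2^2)_\bot$ |
| $P_7$ | $a<b,p,n;\ d<n$ | $\neg a=\neg p=d,\ \neg d=p$ | $(0,d)$ | $\mathbf 2$ |
| $P_8$ | $a_0<a_1;\ b_0<b_1;\ a_0,b_0<v$ | $\neg a_i=b_{1-i},\ \neg b_i=a_{1-i}$ | $(v,u)$ | $\mathbf 2^2$ |
| $P_9$ | $a_0<a_1<a_2;\ b_0<b_1<b_2;\ a_1,b_1<v$ | $\neg a_0=b_2,\ \neg a_1=\neg a_2=b_0,$ $\neg b_0=a_2,\ \neg b_1=\neg b_2=a_0$ | $(v,u)$ | $O_6$ |
| $P_{10}$ | $y_1,y_2,y_3,y_4<v;\ y_1<p;\ y_3<q$ | $\neg y_1=\neg p=y_2,\ \neg y_2=p,$ $\neg y_3=\neg q=y_4,\ \neg y_4=q$ | $(v,u)$ | $MO_2$ |

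For $i\le10$, let $A_i=K(P_i)$. Let $A_{11}$ be $O_6$ with two new elements $c,c'$ comparable only to $0$ and $1$. The sizes of $A_1,\dots,A_{11}$ are $8,10,10,10,12,12,14,14,18,18,8$.

**Lemma 3.3.** *Every nonzero congruence of $P_i$ identifies the critical pair. The congruence $\mu$ generated by that pair has the quotient shown in the table.*

*Proof.* One checks the covering pairs of each $P_i$. We give the details for $P_9$, which has the most cases.

- The pairs $(a_1,a_2)$ and $(b_1,b_2)$ are transposes of $(v,u)$. Identifying just these three pairs gives $O_6$.
- If $a_0\equiv a_1$, applying $\neg$ gives $b_0\equiv b_2$, so $b_1\equiv b_2$.
- If $0\equiv a_0$, $a_1\equiv v$, or $a_2\equiv u$, then joining with $b_0$ or meeting with $b_1$ gives $b_0\equiv b_1$.

The remaining pairs are symmetric to these. ∎

**Proposition 3.4.** *The ortholattices $A_1,\dots,A_{11}$ are subdirectly irreducible and pairwise non-isomorphic. Each contains $O_6$, and none belongs to $\mathbb{OML}\vee[O_6]$. The proper subalgebras and proper quotients of $A_i$ belong to $[O_6]$ if $i\le9$, and to $[O_6]\vee[MO_2]$ if $i\ge10$.*

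*Proof.* The ortholattice $A_{11}$ has a least nonzero congruence, with quotient $MO_2$. Its proper subalgebras are $\mathbf 2$, $\mathbf 2^2$, $O_6$, and $MO_2$.

Let $i\le10$. Some $x\in P_i$ satisfies $x<\neg\neg x$, and these two elements generate a hexagon in $A_i$. By Lemmas 3.2 and 3.3, $A_i$ has a least nonzero congruence, with quotient $K(P_i/\mu)$. This proves the claim about quotients. These quotients also distinguish the $A_i$ of equal size. By Theorem 2.3, no $A_i$ belongs to $\mathbb{OML}\vee[O_6]$.

A subalgebra of $A_i$ is determined by its intersection $R$ with $P_i$. If $r$ is the top of $R$, then $R$ is a subalgebra of $A_i|r$, and the given subalgebra is $K(R)$.

If $r<u$, then $A_i|r$ is trivial, or $D_\bot$ with $D$ distributive, or $\mathbf 2^2$, or $O_6$, or (only for $i=10$) $MO_2$. Suppose $r=u$. The proper subalgebras of $P_5$ and $P_6$ have the form $D_\bot$ with $D$ distributive. The maximal proper subalgebras of the others are as follows, with $0$ and $u$ omitted:
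$$\begin{array}{ll}
P_1:\ \{a\},\{b\} & P_7:\ \{a,p,d,n\},\{b\}\\
P_2:\ \{a,b\},\{c\} & P_8:\ \{a_0,b_1\},\{a_1,b_0\},\{v\}\\
P_3:\ \{a,d\},\{b\} & P_9:\ \{a_1,a_2,b_0,v\},\{b_1,b_2,a_0,v\}\\
P_4:\ \{b,d\} & P_{10}:\ \{y_1,p,y_2,v\},\{y_3,q,y_4,v\}.
\end{array}$$
Each is isomorphic to $\mathbf 2_\bot$, $\mathbf 2^2$, or $\mathbf 2_\bot\times\mathbf 2$. Lemma 3.2 now gives the claim about subalgebras. ∎

We will use the absence of an obstruction in the following form, which spares us from checking that elements are distinct.

**Lemma 3.5.** *Let $i\le10$. If $A_i$ does not embed into $L$, then every homomorphism $P_i\to L|u$ identifies the critical pair.*

*Proof.* Otherwise the homomorphism is injective by Lemma 3.3. Then $u\ne1$, since the negation of $P_i$ is not an involution. So Lemma 3.2(1) embeds $A_i$ into $L$. ∎

## 4 Orthogonality

**Throughout §§4–6, $L$ is an ortholattice into which none of $A_1,\dots,A_9$ embeds.** Every subalgebra of $L$ has the same property.

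### 4.1 Pairs

**Lemma 4.1.**

1. *If $a\preceq b$, then $[a,b]$ is distributive.*
2. *If $x\perp y$, then $x$ is closed in $x\vee y$.*
3. *If $x,y,z$ are pairwise orthogonal, then $(x\vee y)\wedge(x\vee z)=x$.*
4. *If $x\perp y$ and $x,y\le u$, then $u=(u\wedge x')\vee(u\wedge y')$. In particular, if $x$ is closed in $u$, then $u=x\vee(u\wedge x')$.*

*Proof.* For part 1, a diamond or pentagon in $[a,b]$ with top $u$ would, together with $0$, form a copy of $P_5$ or $P_6$ in $L|u$.

For part 2, let $u=x\vee y$. In $L|u$ we have $x\vee\neg x=u$. Thus $a\mapsto x$, $b\mapsto\neg\neg x$, $d\mapsto\neg x$ defines a homomorphism from $P_4$. By Lemma 3.5, $x=\neg\neg x$.

For part 3, keep $u=x\vee y$. Since $z\le u'$, we have $u\wedge(x\vee z)\le u\wedge(x\vee u')=x$.

For part 4, apply part 3 to $u',x,y$ and take complements. For its last assertion, take $y=u\wedge x'$. ∎

For $x\perp y$, define
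$$s(x,y)=(x\vee y)\wedge y'.$$
Then $x\preceq s(x,y)$, with equality if $L$ is orthomodular.

**Lemma 4.2.** *If $x\perp y$, then $w\mapsto s(y,x)\wedge w'$ is an anti-isomorphism from $[x,s(x,y)]$ onto $[y,s(y,x)]$, with inverse $w\mapsto s(x,y)\wedge w'$. In particular, $s(x,y)=x$ iff $s(y,x)=y$.*

*Proof.* In $L|(x\vee y)$, the intervals are $[x,\neg y]$ and $[y,\neg x]$, and both maps are $\neg$. If $w\in[x,\neg y]$, then $w\perp y$ and $w\vee y=x\vee y$. So $\neg\neg w=w$ by Lemma 4.1(2). The other direction is symmetric. ∎

### 4.2 Triads

**Definition 4.3.** A *triad* is a triple of pairwise orthogonal elements with join $1$.

**Proposition 4.4.** *If $(x,y,z)$ is a triad, then*
$$(y\vee z)'=s(x,y)\vee s(x,z).$$
*In particular, if $s(x,y)=x$, then $(y\vee z)'\le x\vee z$.*

*Proof.* We first fix notation. Given a triad $(z_0,z_1,z_2)$ and $\{i,j,k\}=\{0,1,2\}$, let
$$t_i=(z_j\vee z_k)',\qquad s_{ij}=s(z_i,z_j)=t_i\wedge t_k'.$$
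We call $t_0,t_1,t_2$ the *tops*. Note that $z_i\preceq t_i$ and $t_i\wedge t_j=0$. For $x\in[z_i,t_i]$, we have $(x\vee z_k)'=t_j\wedge x'$. Thus *raising* $z_i$ to $x$ gives a triad in which $t_i$ is unchanged and the other tops are $t_j\wedge x'$ and $t_k\wedge x'$.

Call the pair $ij$ *flat* if $s_{ij}=z_i$. By Lemma 4.2, $ij$ is flat iff $ji$ is. Each claim below holds for every triad, so we may also apply it with the indices permuted.

**Claim 1.** *If all pairs are flat, then $t_i=z_i$ for all $i$.*

The hypothesis says that $t_i\wedge t_j'=z_i$ whenever $i\ne j$. Let $u=z_2'$ and $v=t_2'=z_0\vee z_1$. Then $t_0\wedge v=z_0$, $t_1\wedge v=z_1$, and $t_0\vee z_1=t_1\vee z_0=u$. In $L|u$, negation exchanges $z_0$ with $t_1$ and $z_1$ with $t_0$, and $\neg v=0$. So $(a_0,a_1,b_0,b_1,v)\mapsto(z_0,t_0,z_1,t_1,v)$ defines a homomorphism from $P_8$. By Lemma 3.5, $v=u$, i.e., $t_2=z_2$. The other indices are symmetric.

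**Claim 2.** *If $t_1\wedge s_{01}'=z_1$, then $t_1\perp t_2$.*

Let $a=s_{01}$. The hypothesis says that $a\vee z_2=z_1'$, so $s(a,z_2)=t_0$ and $s(z_2,a)=t_2$. By Lemma 4.2,

$(*)$ the map $x\mapsto t_2\wedge x'$ is an anti-isomorphism from $[a,t_0]$ onto $[z_2,t_2]$, with inverse $y\mapsto t_0\wedge y'$.

*First suppose that $02$ is flat.* Let $b=s_{10}$ and $w=t_0\wedge b'$. Raising $z_0$ to $w$ gives a triad with tops
$$t_0,\qquad r=t_1\wedge w',\qquad q=t_2\wedge w'.$$
Put $u=z_2'$, $v=q'=w\vee z_1$, and $a^*=s(w,z_1)=t_0\wedge v$. Then $a\le a^*$ and $b\le r\wedge v=s(z_1,w)$.

Since $a^*\wedge b'=w$, Lemma 4.2 gives $b=r\wedge v$. Since $t_0\wedge r'\le t_0\wedge b'=w$, the pair $02$ is flat in the raised triad. Hence $q\wedge r'=z_2$, i.e., $w\vee r=u$. By $(*)$, $t_2\wedge t_0'=z_2$, i.e., $t_0\vee z_1=u$. Finally, in $L|u$,
$$\neg w=r,\quad\neg a^*=\neg t_0=z_1,\quad\neg z_1=t_0,\quad\neg b=\neg r=w,\quad\neg v=0.$$
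Thus
$$(a_0,a_1,a_2,b_0,b_1,b_2,v)\mapsto(w,a^*,t_0,z_1,b,r,v)$$
defines a homomorphism from $P_9$. By Lemma 3.5, $v=u$, i.e., $t_2\wedge w'=z_2$.

Return to the original triad and raise $z_1$ to $b$. The new tops are $w,t_1,t_2$, and all pairs are now flat:

- $w\wedge t_2'=a\wedge b'=z_0$ by Lemma 4.2;
- $w\wedge t_1'=z_0$ since $02$ was flat;
- $t_2\wedge w'=z_2$ as just shown.

By Claim 1, $t_2=z_2$, so $t_1\perp t_2$.

*Now consider the general case.* Let $c=s_{02}$. Raising $z_0$ to $c$ gives a triad with tops $t_0,t_1,t_2\wedge c'$ in which $02$ is flat. The hypothesis of the claim persists, since $s_{01}$ can only grow. By the first case, $t_2\wedge c'\le t_2\wedge t_1'=s_{20}$. But $s_{20}\wedge c'=z_2$ by Lemma 4.2, so $t_2\wedge c'=z_2$. By $(*)$, $a\vee c=t_0$.

The element $x=t_0\wedge s_{20}'$ lies in $[a,t_0]$, and $x\wedge c=z_0$ by Lemma 4.2. Since $[z_0,t_0]$ is distributive, $x=a\vee(x\wedge c)=a$. By $(*)$, $s_{20}=t_2$, i.e., $t_1\perp t_2$.

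**Claim 3.** *If $w=t_1\wedge s_{01}'$, then $t_2\wedge w'=t_2\wedge t_1'$.*

Raise $z_1$ to $w$. The new tops are $t_0\wedge w'$, $t_1$, and $t_2\wedge w'$. The old $s_{01}$ is below the first of these and orthogonal to the last, so it is below the new $s_{01}$. Hence Claim 2 applies to the new triad and gives $t_1\perp t_2\wedge w'$. The reverse inequality holds since $w\le t_1$.

**Claim 4.** *If $01$ is flat, then $t_0\perp t_1$.*

Raise $z_2$ to $s_{21}$. This second triad has tops $t_0,r,t_2$, where $r=t_1\wedge s_{21}'$. Its pairs $01$ and $21$ are flat, so $r\wedge t_2'=r\wedge t_0'=z_1$. Let $c=t_0\wedge r'$ and $q=t_2\wedge c'$. Claim 3 for the second triad, with $1$ and $2$ exchanged, gives $r\wedge q'=r\wedge t_2'=z_1$.

Now raise $z_0$ to $c$ in the second triad. The resulting tops are $t_0,r,q$. We have $t_0\wedge r'=c$ and $r\wedge t_0'=r\wedge q'=z_1$, so all pairs are flat. By Claim 1, $r=z_1$. Claim 2 for the original triad, with $0$ and $2$ exchanged, now gives $t_1\perp t_0$.

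To finish, take any triad and raise $z_0$ to $s_{01}$. This leaves $t_0$ and $t_2$ unchanged and makes $01$ flat. By Claim 4, $t_0\le s_{01}\vee z_2$. Symmetrically, $t_0\le s_{02}\vee z_1$. With $m=s_{01}\vee s_{02}\le t_0$, Lemma 4.1(3) gives $t_0\le(m\vee z_1)\wedge(m\vee z_2)=m$. ∎

**Corollary 4.5.** *If $x$ and $y$ are orthogonal and closed in $u$, then $x\vee y$ is closed in $u$.*

*Proof.* Let $w=u\wedge x'\wedge y'$ and $v=u\wedge w'$. We must show $v\le x\vee y$. Since $w$ is closed in $u\wedge x'$, Lemma 4.1(4) gives $u\wedge x'=w\vee(v\wedge x')$. Hence
$$v\wedge(v\wedge x')'=u\wedge(u\wedge x')'=x.$$
So $x$ is closed in $v$, and likewise $y$. Thus $(x,v',y)$ is a triad with $s(x,v')=x$. By Proposition 4.4, $v\wedge y'\le x\vee y$. By Lemma 4.1(4), $v=y\vee(v\wedge y')\le x\vee y$. ∎

## 5 Density

In an arbitrary ortholattice, $\preceq$ need not be transitive or compatible with meets. We now show that in $L$ it is both.

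### 5.1 Transitivity

**Lemma 5.1.** *Suppose $a\perp d$ and $a\preceq b\le n$, where $n=a\vee d$.*

1. *If $b\preceq n$, then $d=0$.*
2. *In any case, $n\wedge b'\preceq n\wedge a'$.*

*Proof.* For part 1, work in $L|n$. By Lemma 4.1(2), $\neg\neg a=a$. Also $a\vee\neg a=n$, $b\wedge\neg a=0$, and $\neg b=0$. So $(a,b,d)\mapsto(a,b,\neg a)$ defines a homomorphism from $P_3$. By Lemma 3.5, $a=b$, whence $d\le\neg a=\neg b=0$.

For part 2, let $d_0=n\wedge b'$ and $d_1=n\wedge a'\wedge d_0'$. We must show $d_1=0$. The elements $a$ and $d_0$ are orthogonal and closed in $n$. By Corollary 4.5 and Lemma 4.1(4), $n=(a\vee d_0)\vee d_1$. By Lemma 4.1(3),
$$(b\vee d_0)\wedge d_0'\wedge a'=(b\vee d_0)\wedge(b\vee n')\wedge a'=b\wedge a'=0.$$
Thus $a\vee d_0\preceq b\vee d_0\preceq n$, and part 1 gives $d_1=0$. ∎

**Proposition 5.2.** *The relation $\preceq$ is transitive.*

*Proof.* It suffices to show that if $a\preceq b$ and $r\preceq b'$, then $d=(a\vee r)'$ is $0$. Suppose $d\ne0$. Keeping $d\neq 0$, we will enlarge $a$ below $b$ and $r$ below $b'$ until
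$$\text{(a) } b\wedge d'=a,\qquad\text{(b) } b'\wedge d'=r,\qquad\text{(c) } b\wedge(a\vee d)=a,\qquad\text{(d) } b'\wedge(r\vee d)=r.$$
Replacing $a$ by $b\wedge d'$ and $r$ by $b'\wedge d'$ leaves $d$ unchanged and secures (a) and (b).

Next let $a_1=b\wedge(a\vee d)$ and $d_1=(a_1\vee r)'$. We have $(a\vee d)\wedge a'=d$ and $(a\vee d)\wedge a_1'=d_1$. By Lemma 5.1(2), $d_1\preceq d$. So $d_1\ne0$, and $(d_1,r,a)$ is a triad. We check the conditions for $a_1,r,d_1$.

For (a), Proposition 4.4 gives $(d_1\vee r)'=s(a,d_1)\vee s(a,r)$. The first joinand is below $a\vee d$, and the second is below $d'$. The element $b\wedge d_1'$ lies in the distributive interval $[a,(d_1\vee r)']$, so
$$b\wedge d_1'\le\big(b\wedge(a\vee d)\big)\vee(b\wedge d')=a_1.$$

For (b), we have $s(d_1,r)\le a_1'\wedge r'=d_1$. By Proposition 4.4, $d\le d_1\vee a$. Hence $b\vee d_1=b\vee d$.

Condition (c) holds since $a_1\vee d_1\le a\vee d$. Condition (d) is preserved if it held before, since $d_1\le d$. Performing this step and then its mirror image therefore secures all four conditions.

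Now let $u=r'$, $p=u\wedge d'$, and $n=a\vee d$.

- Any two of $b,p,n$ have meet $a$, by (a), (c), and Lemma 4.1(3).
- Any two of $b,p,d$ have join $u$, by (b), (d), and Lemma 4.1(4).
- $b\wedge d=p\wedge d=0$.
- In $L|u$, $\neg a=\neg p=d$, $\neg d=p$, and $\neg b=\neg n=0$.

So these elements define a homomorphism from $P_7$. By Lemma 3.5, $d=0$, a contradiction. ∎

**Corollary 5.3.** *Suppose $b\preceq u$.*

1. *If $e\le b$, then $b\wedge e'\preceq u\wedge e'$.*
2. *If also $c\preceq u$, then $b\wedge c\preceq u$.*

*Proof.* Part 1 restates $e\vee(b\wedge e')\preceq u$, which holds by transitivity.

For part 2, let $m=b\wedge c$. By part 1, $b\wedge m'$ and $c\wedge m'$ are dense in $u\wedge m'$, hence in their own join. Their meet is $0$, so they define a homomorphism from $P_1$. By Lemma 3.5, $b\wedge m'=0$, so $u\wedge m'=0$. ∎

### 5.2 The orthomodular quotient

**Proposition 5.4.** *If $b\preceq u$, $d\le u$, and $b\wedge d=0$, then $d=0$.*

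*Proof.* Let $e=b\wedge d'$. By Corollary 5.3(1), we may replace $b,u$ by $b\wedge e',u\wedge e'$ and so assume $b\wedge d'=0$. Let $f=u\wedge d'$. By Corollary 5.3(2), we may then replace $b,u$ by $b\wedge(d\vee f),\,d\vee f$. Using Lemma 4.1(2), we now have
$$u=d\vee f,\qquad d=u\wedge f',\qquad f=u\wedge d',\qquad b\preceq u,\qquad b\wedge d=b\wedge f=0.$$
Keeping $b$ fixed, call a pair $(d,f)$ *transversal* if it satisfies these conditions with $u=d\vee f$.

Given a transversal pair, let $d_1=(b\vee f)\wedge f'$. By Corollary 5.3(1), $d_1\preceq d$. Thus $(d_1,f,u')$ is a triad, and $s(d_1,f)=d_1$. Proposition 4.4 gives $d\le d_1\vee u'$, so
$$u\wedge d_1'=f.\tag{$\dagger$}$$
Hence $d_1$ and $f$ are each other's negations in $L|(b\vee f)$. By Lemma 4.1(4), $d_1\vee f=b\vee f$. In particular, $(d_1,f)$ is transversal.

Apply this step three times, alternating between the coordinates. We obtain transversal pairs $(d_1,f)$, $(d_1,f_1)$, and $(d_2,f_1)$ with $d_2\preceq d_1\preceq d$, $f_1\preceq f$, and
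$$d_1\vee f=b\vee f,\qquad d_1\vee f_1=b\vee d_1,\qquad d_2\vee f_1=b\vee f_1.$$

We claim that $d_2=d_1$. Let $u_1=d_1\vee f$. By $(\dagger)$ for the second step, $u_1\wedge f_1'=d_1$. So $(d_2,f_1,u_1')$ is a triad with $s(d_2,f_1)=d_2$, and Proposition 4.4 gives $d_1\le d_2\vee u_1'$. Also $d_1\le b\vee f\le d_2\vee f$. Lemma 4.1(3), applied to $d_2,f,u_1'$, gives $d_1\le d_2$.

Thus any two of $d_1,f_1,b$ have the same join, and these three elements define a homomorphism from $P_2$. By Lemma 3.5, $d_1=0$, so $d=0$. ∎

Write $x\sim y$ if $x\wedge y\preceq x\vee y$.

**Theorem 5.5.** *The relation $\sim$ is a congruence of $L$, the classes of $0$ and $1$ are singletons, and $L/{\sim}$ is orthomodular.*

*Proof.* Suppose $a\preceq b$. The element $b\wedge x\wedge(a\wedge x)'$ has meet $0$ with $a$, so it is $0$ by Proposition 5.4. Thus $a\wedge x\preceq b\wedge x$. Taking complements, we also get $a\vee x\preceq b\vee x$.

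By the criterion of Grätzer and Schmidt [5], a reflexive relation $\theta$ on a lattice is a congruence provided that $x\mathrel\theta y$ is equivalent to $(x\wedge y)\mathrel\theta(x\vee y)$, and that $\theta\cap{\le}$ is transitive and preserved by meets and joins with any element. By Proposition 5.2, $\sim$ is therefore a lattice congruence. It clearly respects $'$, and the classes of $0$ and $1$ are singletons.

Finally, if $a\le b$ and $b\wedge a'\sim0$, then $a\preceq b$, so $a\sim b$. Hence the quotient is orthomodular. ∎

## 6 Representation

### 6.1 Separating congruent elements

Given elements $z_1,\dots,z_n$ and $S\subseteq N=\{1,\dots,n\}$, write $z_S=\bigvee_{i\in S}z_i$.

**Lemma 6.1.** *Let $z_1,\dots,z_n$ be pairwise orthogonal with join $1$. If $z_S\le v\le(z_{N\setminus S})'$, then*
$$v=z_S\vee\bigvee_{i\in S,\ j\notin S}\big(v\wedge s(z_i,z_j)\big).$$

*Proof.* If $S=\varnothing$, then $v=0$. Otherwise, repeated use of Lemma 4.1(4) gives $v=\bigvee_{i\in S}v_i$, where $v_i=v\wedge(z_{S\setminus\{i\}})'$. Each $v_i$ lies in the distributive interval $F_i=[z_i,(z_{N\setminus\{i\}})']$.

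We show by induction on the size of $T\subseteq N\setminus\{i\}$ that if $w\in F_i$ and $w\le z_i\vee z_T$, then
$$w=z_i\vee\bigvee_{j\in T}\big(w\wedge s(z_i,z_j)\big).$$
This is clear for $T=\varnothing$. Otherwise pick $j\in T$ and let $R=N\setminus\{i,j\}$. By Proposition 4.4 and distributivity,
$$w=\big(w\wedge s(z_i,z_j)\big)\vee\big(w\wedge s(z_i,z_R)\big).$$
Put $y=z_i\vee z_{T\setminus\{j\}}$. The second joinand is below $(y\vee z_j)\wedge(y\vee z_{R\setminus T})$, which equals $y$ by Lemma 4.1(3). So the inductive hypothesis applies to it.

Now take $w=v_i$ and $T=N\setminus\{i\}$. The terms with $j\in S$ are below $z_S$, so the lemma follows. ∎

**Lemma 6.2.** *If $e\perp f$, then $v\mapsto v\wedge s(e,f)$ is a lattice homomorphism from $[e,f']$ to $[e,s(e,f)]$.*

*Proof.* Meets are clearly preserved. Given $v\in[e,f']$, let $g=v\wedge e'$ and $h=v'\wedge f'$. Then $e,g,f,h$ are pairwise orthogonal. Since $e\vee g\preceq v$ and $f\vee h\preceq v'$, their join is $1$ by Theorem 5.5.

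By Lemma 6.1, $v$ is the join of $v\wedge s(e,f)$ with $e$, $g$, and elements below $s(e,h)$, $s(g,h)$, and $s(g,f)$. Now $s(f,e)$ is orthogonal to $e$, $g$, and $h$, and $s(g,f)$ is orthogonal to $e\vee f$. So all these joinands except the first are orthogonal to $s(f,e)$. Hence
$$s(f,e)\wedge v'=s(f,e)\wedge\big(v\wedge s(e,f)\big)'.$$
As a function of $v$, the left side sends joins to meets. The right side is the image of $v\wedge s(e,f)$ under the anti-isomorphism of Lemma 4.2. Therefore $v\mapsto v\wedge s(e,f)$ preserves joins. ∎

**Definition 6.3.** An element $x$ is *oblique* if $x\wedge b=x\wedge b'=0$ for some $b\in L$.

**Theorem 6.4.**

1. *If $x\preceq y$ implies $x=y$ for every oblique $x$, then $L\in\mathbb{OML}\vee[O_6]$.*
2. *If $0$ is the only oblique element, then $L\in[O_6]$.*

*Proof.* The second hypothesis implies the first, and both pass to subalgebras. So we may assume that $L$ is generated by finitely many elements $b_1,\dots,b_m$.

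Let $E$ be the set of nonzero meets $c_1\wedge\dots\wedge c_m$ with $c_i\in\{b_i,b_i'\}$. Its members are pairwise orthogonal. For $e\in E$, the elements $v$ with $e\le v$ or $e\le v'$ form a subalgebra containing the generators. Hence every $v\in L$ satisfies exactly one of these inequalities.

We first observe:

$(\ddagger)$ For each $x\in L$, there are finitely many pairwise orthogonal elements, each oblique or in $E$, whose join is dense in $x$.

Indeed, split $x$ into $x\wedge b_1$, $x\wedge b_1'$, and the oblique element $x\wedge(x\wedge b_1)'\wedge(x\wedge b_1')'$. Split the first two pieces in the same way using $b_2$, and so on. The pieces left after $m$ rounds are in $E\cup\{0\}$. By Theorem 5.5, the join of all the pieces is dense in $x$.

For distinct $e,f\in E$, let $s=s(e,f)$ and $D_{ef}=[e,s]$, a distributive lattice. Define $h_{ef}\colon L\to H(D_{ef})$ by
$$h_{ef}(v)=\begin{cases}
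1&\text{if } e,f\le v,\\
v\wedge s\in D_{ef}&\text{if } e\le v\le f',\\
(v'\wedge s)'\in D_{ef}'&\text{if } e\le v'\le f',\\
0&\text{if } e,f\le v'.
\end{cases}$$
This map preserves complements. To check that it preserves $v\wedge w$, there are three nontrivial cases.

- If $v,w$ both fall under the second clause, or both under the third, use Lemma 6.2.
- If $w$ falls under the first clause and $v$ under the second, use $s\le e\vee f\le w$.
- If $w$ falls under the first clause and $v$ under the third, then $(e\vee w')\wedge s=e$ by Lemma 4.1(3). So Lemma 6.2 gives $(v'\vee w')\wedge s=v'\wedge s$.

Thus $h_{ef}$ is a homomorphism into a member of $[O_6]$.

Now suppose $v\preceq w$ and $v\ne w$. Applying $(\ddagger)$ to $v$ and $w'$ gives pairwise orthogonal $z_1,\dots,z_n$, each oblique or in $E$, and a set $S$ with $z_S\preceq v$ and $z_{N\setminus S}\preceq w'$. Since $v\vee w'=1$, their join is $1$ by Theorem 5.5.

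By Lemma 6.1, there are $i\in S$ and $j\notin S$ with $v\wedge s(z_i,z_j)\ne w\wedge s(z_i,z_j)$. Then $z_i\ne s(z_i,z_j)$, and so $z_j\ne s(z_j,z_i)$ by Lemma 4.2. By hypothesis, neither $z_i$ nor $z_j$ is oblique. Hence both are in $E$, and $h_{z_iz_j}$ separates $v$ from $w$.

All other pairs $v<w$ are separated in $L/{\sim}$. Therefore $L$ embeds into $(L/{\sim})\times\prod_{e\ne f}H(D_{ef})$, which proves part 1. Under the hypothesis of part 2, $(\ddagger)$ shows that the orthomodular lattice $L/{\sim}$ is generated by pairwise orthogonal elements. So it is Boolean, which proves part 2. ∎

### 6.2 Oblique elements

It remains to see what happens when the hypotheses of Theorem 6.4 fail. Part 2 of that theorem lets us verify certain laws simply by testing them in the hexagon.

**Lemma 6.5.** *If $x$ is closed in $u$ and $v\preceq w\preceq u$, then:*

1. $w\wedge(v\vee x)=v\vee(w\wedge x)$;
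2. $w\wedge(v\wedge x)'=w\wedge x'$;
3. $(v\vee x)\wedge x'\le v$.

*Proof.* The classes of $x$ and $u$ are comparable, so they generate a Boolean subalgebra of $L/{\sim}$. Its preimage contains $x,v,w,u$ and, as an ortholattice in its own right, has no nonzero oblique element. By Theorem 6.4(2), it embeds into a power of $O_6$.

The three statements are quasi-identities, so it suffices to check them in $O_6$. There, if $u=1$, then $v=w=1$. If $u\ne1$, then $x\in\{0,u\}$. In each case the statements are immediate. ∎

**Proposition 6.6.** *Let $x\ne0$ be oblique.*

1. *$MO_2$ or $MO_2\times\mathbf 2$ embeds into $L$.*
2. *If $x\preceq y$ for some $y\ne x$, then $A_{10}$, $A_{11}$, or $A_{11}\times\mathbf 2$ embeds into $L$.*

*Proof.* Let $b$ witness that $x$ is oblique, and let $\xi_1$ and $\beta$ be the classes of $x$ and $b$ in $L/{\sim}$. Put
$$\gamma=(\xi_1\vee\beta)\wedge(\xi_1\vee\beta'),\qquad\xi_2=\gamma\wedge\xi_1',\qquad\xi_3=\gamma\wedge\beta,\qquad\xi_4=\gamma\wedge\beta'.$$
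Since $\gamma$ commutes with $\beta$, both $\xi_1,\xi_2$ and $\xi_3,\xi_4$ are pairs of orthocomplements in $[0,\gamma]$. Each of $\xi_3,\xi_4$ has meet $0$ with both $\xi_1$ and $\xi_1'$. Thus any two of the $\xi_i$ have meet $0$ and, by taking complements in $[0,\gamma]$, join $\gamma\neq0$.

Fix $u$ in the class $\gamma$. Choose $x_i\le u$ in the class $\xi_i$ so that negation in $L|u$ exchanges $x_1$ with $x_2$ and $x_3$ with $x_4$. This can be done by applying $\neg\neg$ and $\neg$ to representatives of $\xi_1$ and $\xi_3$ below $u$.

Let $u_0=\bigwedge_{i\ne j}(x_i\vee x_j)$, which is again in $\gamma$. Take any $v\preceq u_0$ and put $y_i=v\wedge x_i$. For $i\ne j$, the element $m=y_i\vee y_j$ is in $\gamma$. By the distributivity of $[m,u]$ and Lemma 6.5(1),
$$v=\big(v\wedge(m\vee x_i)\big)\vee\big(v\wedge(m\vee x_j)\big)=m\vee y_i\vee y_j=m.$$
By Lemma 6.5(2), negation in $L|v$ exchanges $y_1$ with $y_2$ and $y_3$ with $y_4$. So $\{0,y_1,y_2,y_3,y_4,v\}$ is a copy of $MO_2$ in $L|v$. If $v=1$, it is a subalgebra of $L$. Otherwise Lemma 3.2 gives a copy of $MO_2\times\mathbf 2$. This proves part 1.

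For part 2, *first suppose that $\gamma$ has more than one element.* Then we can choose $u$ and $v$ above with $v<u$. In the distributive interval $[v,u]$,
$$u=(v\vee x_1)\vee(v\vee x_2)=(v\vee x_3)\vee(v\vee x_4).$$
After exchanging indices within each pair if necessary, $w=(v\vee x_1)\wedge(v\vee x_3)$ is therefore strictly above $v$. Let $p=w\wedge x_1$ and $q=w\wedge x_3$. Then $p\wedge v=y_1$ and $q\wedge v=y_3$. Moreover:

- by Lemma 6.5(1), $p\vee v=q\vee v=w$;
- by Lemma 6.5(3), $w\wedge x_2=y_2$ and $w\wedge x_4=y_4$;
- by Lemma 6.5(2), in $L|w$ we have $\neg y_1=\neg p=y_2$, $\neg y_2=p$, $\neg y_3=\neg q=y_4$, and $\neg y_4=q$.

These elements define a homomorphism $P_{10}\to L|w$ that separates the critical pair. By Lemma 3.5, $A_{10}$ embeds into $L$.

*Now suppose that $\gamma=\{u\}$.* Then any two elements from different classes $\xi_i$ have meet $0$ and join $u$. By Lemma 4.1(2), every element of these classes is closed in $u$. Hence $\{0,x,y,\neg y,\neg x,x_3,x_4,u\}$ is a copy of $A_{11}$ in $L|u$. As before, $A_{11}$ or $A_{11}\times\mathbf 2$ embeds into $L$. ∎

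## 7 Covers

We now drop the standing assumption on $L$.

**Theorem 7.1.** *Let $L$ be any ortholattice.*

1. *$L\in[O_6]$ iff $L$ has no subalgebra isomorphic to one of $A_1,\dots,A_9$, $MO_2$, $MO_2\times\mathbf 2$.*
2. *$L\in\mathbb{OML}\vee[O_6]$ iff $L$ has no subalgebra isomorphic to one of $A_1,\dots,A_{11}$, $A_{11}\times\mathbf 2$.*

*Proof.* By Theorem 2.3 and Proposition 3.4, none of the listed ortholattices belongs to the variety in question. This gives both implications from left to right. The converses follow from Proposition 6.6 and Theorem 6.4. ∎

**Theorem 7.2.** *Let $\mathbb W$ be a nontrivial variety of orthomodular lattices, and let $\mathbb U=\mathbb W\vee[O_6]$. The covers of $\mathbb U$ in the lattice of varieties of ortholattices are exactly the following, and they are all distinct:*

1. *$\mathbb W^+\vee[O_6]$, where $\mathbb W^+$ is an orthomodular cover of $\mathbb W$;*
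2. *$\mathbb U\vee[A_i]$ for $1\le i\le9$;*
3. *if $\mathbb W\ne\mathbb{BA}$, also $\mathbb U\vee[A_{10}]$ and $\mathbb U\vee[A_{11}]$.*

*Proof.* By distributivity, $\mathbb X\mapsto\mathbb X\vee[O_6]$ is an isomorphism from the interval between $\mathbb{BA}$ and $\mathbb{OML}$ onto the interval between $[O_6]$ and $\mathbb{OML}\vee[O_6]$. So the covers of $\mathbb U$ contained in $\mathbb{OML}\vee[O_6]$ are those in item 1.

By Theorem 7.1(2), any other cover contains some $A_i$ and hence equals $\mathbb U\vee[A_i]$. By Theorem 7.1(1), $MO_2\in\mathbb W$ iff $\mathbb W\ne\mathbb{BA}$. Thus in items 2 and 3, Proposition 3.4 shows that all proper subalgebras and proper quotients of $A_i$ belong to $\mathbb U$. By Theorem 2.3, $A_i$ is then the only subdirectly irreducible member of $\mathbb U\vee[A_i]$ outside $\mathbb U$, up to isomorphism. So these varieties are distinct covers.

Finally, if $\mathbb W=\mathbb{BA}$ and $i\ge10$, then $MO_2$ is a quotient of $A_i$. So $\mathbb U\vee[MO_2]$ lies strictly between $\mathbb U$ and $\mathbb U\vee[A_i]$. ∎

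**Corollary 7.3.**

1. *The variety $[O_6]$ has exactly ten covers, namely $[A_1],\dots,[A_9]$ and $[O_6]\vee[MO_2]$. Every variety properly containing $[O_6]$ contains one of them.*
2. *The variety $\mathbb{OML}\vee[O_6]$, which is the unique cover of $\mathbb{OML}$, has exactly eleven covers, namely $\mathbb{OML}\vee[A_i]$ for $1\le i\le11$. Every variety properly containing it contains one of them.*

*Proof.* Take $\mathbb W=\mathbb{BA}$ and $\mathbb W=\mathbb{OML}$ in Theorem 7.2, recalling that each $A_i$ contains $O_6$. The statements about larger varieties follow from Theorem 7.1. ∎

**Remark 7.4.** Corollary 7.3 gives a finite test for axiomatizations. A set of identities defines $[O_6]$ relative to ortholattices iff $O_6$ satisfies all of them and each of $MO_2,A_1,\dots,A_9$ refutes at least one. In addition, Theorem 7.1(2) defines $\mathbb{OML}\vee[O_6]$ by one first-order sentence, so this variety is finitely based by compactness.

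## 8 Conclusion

We have found all non-orthomodular varieties two covering steps above the Boolean algebras. Any such variety covers $[O_6]$, since the only non-orthomodular cover of $[MO_2]$ is $[MO_2]\vee[O_6]$. Together with the four finitely generated orthomodular covers of $[MO_2]$ from [2], this gives exactly fourteen finitely generated varieties at that level.

Our results do not decide whether $[MO_2]$ also has an orthomodular cover that is not finitely generated. They do show that any further variety at this level would have to be of that kind.
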